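\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\bA{\mathbb A}
\def\G{\Gamma}
\def\aut{\mathrm{Aut}}
\def\out{\mathrm{Out}}
\def\SL{\mathrm{SL}}
\def\psa{\mathrm{PSA}(A_\G)}
\def\pso{\mathrm{PSO}(A_\G)}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}

\title[Finite-index RAAGs in $\out(A_\G)$]{Cubulations, commensurability, and finite-index right-angled Artin subgroups of $\out(A_\G)$}
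\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the graphs $\G$ for which $\out(A_\G)$ contains a right-angled Artin group with finite index, answering a question of Day and Wade. We also determine when $\out(A_\G)$ is commensurable with a right-angled Artin group, and when it is virtually cocompactly cubulated. The three answers are different. For $\aut(A_\G)$, and for the pure symmetric outer automorphism group, we show that the three properties coincide and say exactly when they hold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The \emph{right-angled Artin group} (RAAG) $A_\G$ of a finite simplicial graph $\G$ is generated by the vertices of $\G$, subject to the relations that adjacent vertices commute. The groups $\out(A_\G)$ range from finite groups to $\mathrm{GL}_n(\Z)$ and $\out(F_n)$. Day and Wade proposed a way to single out the simplest of them.

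\begin{question}[{\cite[Question 1.1]{DW}}]\label{q:main}
For which graphs $\G$ does $\out(A_\G)$ have a subgroup of finite index that is a RAAG?
\end{question}

They raise the same question for $\aut(A_\G)$, and they also ask when these groups are abstractly commensurable with a RAAG. Commensurability is a weaker requirement, because a finite-index subgroup of a RAAG need not be a RAAG. We answer all of these questions.

\subsection{Earlier work}
Let $\psa$ be the group of automorphisms sending each vertex to a conjugate of itself, and let $\pso$ be its image in $\out(A_\G)$. Whether these groups are RAAGs is decided by the following graphs from \cite{DW}.

\begin{definition}
The vertices of the \emph{support graph} $\Delta_a$ of a vertex $a$ are the components of $\G-\st(a)$. Two of them, $K$ and $L$, are joined if $L$ is also a component of $\G-\st(b)$ for some $b\in K$.
\end{definition}

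The group $\psa$ is a RAAG if and only if no support graph has an edge \cite{CRSV,KP}. The main theorem of \cite{DW} says that $\pso$ is a RAAG if and only if every support graph is a forest. Wiedmer \cite{Wiedmer} used this to realize every RAAG as a finite-index subgroup of some $\out(A_\G)$. The negative halves of these theorems use the BNS invariant of the group itself, so they leave open what happens in finite-index subgroups. They also take no account of transvections.

Commensurability with a RAAG has been ruled out for most mapping class groups and for most $\out(F_n)$ by Clay, Leininger and Margalit \cite{CLM}. A broader class to compare with is that of \emph{virtually cocompactly cubulated} groups, meaning those with a finite-index subgroup acting properly and cocompactly on a CAT(0) cube complex. Wise and Woodhouse \cite{WW} found restrictions on abelian subgroups of such groups, which Haettel \cite{Haettel} and Huang, Jankiewicz and Przytycki \cite{HJP} applied to Artin groups. We use the theorem of Wise and Woodhouse in place of BNS invariants.

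\subsection{Results}
Write $u\le a$ if $\lk(u)\subset\st(a)$. This relation is transitive. If $u\le a$ and $u\neq a$, then $(u,a)$ is a \emph{dominated pair}, and there are \emph{transvections} $u\mapsto ua$ and $u\mapsto au$ with \emph{multiplier} $a$. They are \emph{twists} if $u$ and $a$ are adjacent and \emph{folds} if not. In the second case $\{u\}$ is a component of $\G-\st(a)$. A \emph{partial conjugation} with multiplier $a$ conjugates one component of $\G-\st(a)$ by $a$. A \emph{signed symmetry} is a product of graph automorphisms and inversions of vertices.

\begin{definition}
A dominated pair $(u,a)$ is \emph{exceptional} if $u$ and $a$ are not adjacent and $\G-\st(u)$ is disconnected. We consider six conditions on $\G$.
\begin{enumerate}[(C1)]
\item There are no three distinct vertices with $u\le v\le w$.
\item If $(u,a)$ is an adjacent dominated pair, then $\G-\st(a)$ meets at most one component of $\G-\st(u)$.
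\item If $(u,a)$ is exceptional, then $a\not\le u$, and the connected component of $\Delta_a$ containing $\{u\}$ is a single edge.
\item Each $\Delta_a$ is a forest, and each one-vertex component of $\G-\st(a)$ has valence at most one in $\Delta_a$.
\item If $(u,a)$ and $(u,b)$ are exceptional, then $a$ and $b$ lie in the same component of $\G-\st(u)$.
\item If $(u,a)$ is exceptional, then $\G-\st(a)$ has exactly two components. Moreover there are pairwise commuting signed symmetries $\sigma_u$, one for each exceptional pair $(u,a)$, with the following properties. The symmetry $\sigma_u$ inverts $u$ and $a$. It commutes in $\out(A_\G)$ with every twist, and with every fold and partial conjugation whose multiplier is neither $u$ nor $a$.
\end{enumerate}
\end{definition}

Each condition is a finite check on the graph. For (C6) this is spelled out in Remark~\ref{r:C6}. When there is no exceptional pair, (C3), (C5) and (C6) are vacuous.

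\begin{thmA}\label{t:main}
Let $\G$ be a finite simplicial graph.
\begin{enumerate}
\item $\out(A_\G)$ is virtually cocompactly cubulated if and only if {\rm(C1)--(C4)} hold. In that case it is commensurable with a graph product of cyclic groups, and is virtually compact special.
\item $\out(A_\G)$ is commensurable with a RAAG if and only if {\rm(C1)--(C5)} hold.
\item $\out(A_\G)$ has a finite-index subgroup that is a RAAG if and only if {\rm(C1)--(C6)} hold.
\end{enumerate}
\end{thmA}

Part (3) answers Question~\ref{q:main}. The method also strengthens the main theorem of \cite{DW}, and settles the question for $\aut(A_\G)$.

\begin{thmA}\label{t:pso}
If some support graph contains a loop, then $\pso$ is not virtually cocompactly cubulated. In particular, $\pso$ is commensurable with a RAAG only if it is a RAAG.
\end{thmA}

\begin{corA}\label{c:aut}
For a nonempty graph $\G$ the following are equivalent.
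\begin{enumerate}
\item $\aut(A_\G)$ has a finite-index subgroup that is a RAAG.
\item $\aut(A_\G)$ is commensurable with a RAAG.
\item $\aut(A_\G)$ is virtually cocompactly cubulated.
\item $\G$ is either $\Lambda$ or the cone on $\Lambda$, where $\Lambda$ has no dominated pair and its support graphs have no edges.
\end{enumerate}
\end{corA}

The three classes of graphs in Theorem~\ref{t:main} are distinct.

\begin{example}
Start with a path $c_1,u,c_2$. We attach two of the following blocks, which meet only in $c_1$ and $c_2$.
\begin{itemize}
\item[(I)] A path $c_1,d_1,d_2,c_2$.
\item[(II)] A path $c_1,x_1,x_2,c_2$ and a vertex $a$ adjacent to all four of its vertices.
\item[(III)] A path $c_1,a,c_2$ and a vertex $x$ adjacent only to $a$.
\end{itemize}
With (I) and (II), the dominated pairs are the exceptional pair $(u,a)$ and the pairs $(x_i,a)$. All six conditions hold, with $\sigma_u$ inverting $u,a,x_1,x_2$.

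With (I) and (III), conditions (C1)--(C5) hold, and $(u,a)$ is again the only exceptional pair. A symmetry that inverts $a$ and commutes with the twist $x\mapsto xa$ must invert $x$. It then fails to commute with the fold $x\mapsto xc_1$. So for this seven-vertex graph $\out(A_\G)$ is commensurable with a RAAG, but contains none of finite index.

With two copies of (II), conditions (C1)--(C4) hold and (C5) fails.
\end{example}

Section~\ref{s:background} collects what we need about RAAGs and their automorphisms. Section~\ref{s:cubes} gives three obstructions to cubulation, and is independent of the rest. In Section~\ref{s:obstructions} we use them to prove Theorem~\ref{t:pso} and the necessity of (C1)--(C4). Section~\ref{s:product} constructs the graph product. Section~\ref{s:finite} treats (C5) and (C6), and ends with the proof of Corollary~\ref{c:aut}.

\section{Automorphisms of RAAGs}\label{s:background}

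\subsection{Right-angled Artin groups}
For a set $S$ of vertices, $\lk S$ is the set of vertices outside $S$ that are adjacent to all of $S$. The subgroup $A_S=\<S\>$ is a \emph{standard parabolic} subgroup, and its conjugates are \emph{parabolic}. By Servatius's centralizer theorem \cite{Servatius}, a cyclically reduced element $g$ is a product of powers of commuting cyclically reduced \emph{pure factors} $p_1,\dots,p_k$, whose supports are the join factors of $\supp g$. Its centralizer is $C(g)=\<p_1,\dots,p_k\>\times A_{\lk\supp g}$. The first two facts below follow directly from this. For the third see \cite{AM,DKR}.
\begin{enumerate}[(F1)]
\item Roots are unique, and $C(g^n)=C(g)$ for $n\ne0$.
\item Let $g$ be cyclically reduced. Its pure factors are central in $C(g)$, and every element of $C(g)$ is conjugate within $C(g)$ to a cyclically reduced element. If two pure factors $p,p'$ of cyclically reduced elements commute and have no common nontrivial power, then $\supp p'\subset\lk\supp p$.
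\item Parabolic subgroups are closed under taking roots, and intersections of parabolic subgroups are parabolic. A parabolic subgroup contained in $A_S$ is conjugate in $A_S$ to a standard one. The normalizer of $A_S$ is $A_S\times A_{\lk S}$. A centralizer with trivial center is parabolic.
\end{enumerate}

\begin{lemma}\label{l:join}
Let $H_1\times H_2$ have finite index in a RAAG $\bA$, and let $H_1$ have trivial center. Write $\bA=\bA_1\times\bA_2$, where $\bA_1$ is the product of the noncyclic irreducible join factors to which $H_1$ projects nontrivially. Then $H_2\le\bA_2$, the group $H_1$ commutes with $\bA_2$, and the projection $H_1\to\bA_1$ is injective with image of finite index.
\end{lemma}

\begin{proof}
A noncyclic irreducible factor contains an element $w$ with cyclic centralizer. Some nontrivial power of $w$ is a product $w_1w_2$ with $w_i$ in the projection of $H_i$, and then $w_i\in C(w)$. Say $w_1\ne1$. Then the projection of $H_2$ lies in $C(w)$. If it were nontrivial, that of $H_1$ would lie in $C(w)$ too, and the factor would be virtually cyclic. So exactly one $H_i$ projects nontrivially to each such factor. The other factors are central, and the lemma follows.
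\end{proof}

\subsection{Generators and pieces}
Let $V$ be the vertex set of $\G$, and call the elements of $V\cup V^{-1}$ \emph{letters}. Automorphisms act on the left. Throughout, $G$ is the subgroup of $\out(A_\G)$ generated by the transvections and partial conjugations, and $\Sigma$ is the finite group of signed symmetries. The subgroup $G$ is normal, and $\out(A_\G)=G\Sigma$ by Laurence's theorem \cite{Laurence}.

Each component of $\G-\st(a)$ with at least two vertices is a \emph{piece} of $a$, and we regard it as containing the letters of its vertices. A one-vertex component $\{u\}$ gives two pieces, the letters $u$ and $u^{-1}$. Let $x$ be an integer-valued function on the pieces of $a$, viewed as a function on letters that vanishes on $\st(a)$. It defines the automorphism
\[\phi_x(v)=a^{-x(v^{-1})}\,v\,a^{x(v)}.\]
The classes of these automorphisms form an abelian subgroup $M_a\le G$, generated by the folds and partial conjugations with multiplier $a$. If $\phi_x$ is inner, the conjugator lies in $C(a)=A_{\st(a)}$, and killing $\lk(a)$ shows that $x$ is constant on the pieces. So we identify $M_a$ with the group of functions modulo constants. We write $1_K$ for the indicator function of a piece $K$. For example, $1_u$ is the fold $u\mapsto ua$.

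\subsection{Commutation}
For $b\notin\st(a)$, let $[b]_a$ be the component of $\G-\st(a)$ containing $b$. Every other component of $\G-\st(a)$ either is a component of $\G-\st(b)$ or lies in $[a]_b$; see \cite{GPR} or \cite[Lemma 2.1]{DW}. If $u\le a$ are distinct and not adjacent, every component $K$ of $\G-\st(u)$ with $a\notin K$ is a component of $\G-\st(a)$. Under (C1) such a $K$ has at least two vertices, since $K=\{c\}$ would give $c\le u\le a$.

\begin{lemma}\label{l:comm}
Let $a\ne b$, $x\in M_a$ and $y\in M_b$.
\begin{enumerate}
\item If $a$ and $b$ are adjacent, then $x$ and $y$ commute.
\item Let $a$ and $b$ be nonadjacent, with $x(b)=x(b^{-1})$ and $y(a)=y(a^{-1})$. Then $x$ and $y$ commute if
\begin{equation}\label{e:comm}
\big(x(L)-x(b)\big)\big(y(L)-y(a)\big)=0\quad\text{for every common piece $L$ of $a$ and $b$.}
\end{equation}
\item Let $(u,a)$ be exceptional, let $K\not\ni a$ be a component of $\G-\st(u)$ with at least two vertices, and let $t=1_K\in M_u$. If $x(K)=x(u^{-1})$, then $t^{-1}xt=x'$, where $x'(K)=x(u)$ and $x'$ agrees with $x$ on the other pieces.
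\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\phi_x$ and $\phi_y$ fix the commuting elements $a$ and $b$. In (2), subtract constants so that $x(b)=y(a)=0$. Then $\phi_x$ and $\phi_y$ fix $a$ and $b$. A letter on which both $x$ and $y$ are nonzero would lie in a common piece, so there is none. In both cases the automorphisms commute. In (3), both $\phi_xt$ and $t\phi_{x'}$ send $c\in K$ to $(ua^{x(u)})^{-1}c\,(ua^{x(u)})$, and both agree with $\phi_x$ on the other vertices.
\end{proof}

\subsection{Maps to smaller groups}
The next lemma combines the restriction and exclusion maps of Charney and Vogtmann \cite{CV}.

\begin{lemma}\label{l:sub}
Let $S\subset V$. Suppose that every vertex $y\notin S$ that is dominated by a vertex of $S$ has two properties: it dominates no vertex of $S$, and $S-\st(y)$ lies in one component of $\G-\st(y)$. Then there is a homomorphism $G\to\out(A_S)$ that restricts the generators with multiplier in $S$ to $A_S$ and kills the others.
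\end{lemma}

\begin{proof}
Let $D$ be the set of vertices $y$ with $y\le s$ for some $s\in S$. Every generator preserves the normal closure of $V-D$, which gives a map $G\to\out(A_D)$. A generator with multiplier $y\in D-S$ acts on $A_S$ trivially or as conjugation by $y$. So the image of $G$ preserves the conjugacy class of $A_S$. Restriction to $A_S$ is well defined by the description of normalizers in (F3).
\end{proof}

Let $K$ have at least two vertices and be a component of $\G-\st(v)$ for some $v$. Let $X$ be the set of all such $v$, and let $\bar A_X=A_X/Z(A_X)$, a RAAG with trivial center. For $g\in A_X$ let $\kappa_g$ send each $c\in K$ to $g^{-1}cg$ and fix the other vertices. Then $\kappa_g\kappa_h=\kappa_{gh}$. If $\phi_x$ has multiplier in $X$ and fixes $K$, then $\phi_x\kappa_g\phi_x^{-1}=\kappa_{\phi_x(g)}$.

\begin{lemma}\label{l:based}
There is a homomorphism $q_K\colon G\to\aut(\bar A_X)$ that sends $\kappa_g$ to conjugation by $g$, sends each generator that fixes $K$ and has multiplier in $X$ to its restriction, and kills the generators with multiplier outside $X$. If $y\in G$ commutes with a nontrivial power of $\kappa_g$, then $q_K(y)$ fixes $g$.
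\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:sub} to $S=X\cup K$. Let $\partial K$ be the set of vertices outside $K$ with a neighbor in $K$. Then $X$ consists of the vertices outside $K\cup\partial K$ that are adjacent to all of $\partial K$. Suppose that $y\notin S$ and $y\le s\in S$. The star of $s$ does not meet both $X$ and $K$, so $y\notin\partial K$. Hence $\st(y)$ misses $K$ and misses some $z\in\partial K$. Thus $y$ dominates no vertex of $S$, and $S-\st(y)$ lies in the component of $\G-\st(y)$ containing $z$.

We obtain $G\to\out(A_X*A_K)$, and the image preserves the conjugacy class of $A_K$. A representative preserving $A_K$ is unique up to conjugation by $A_K$. It therefore induces a well-defined automorphism of the quotient $A_X$, and so of $\bar A_X$. This is $q_K$. The last claim follows from (F1).
\end{proof}

\section{Abelian subgroups of cubulated groups}\label{s:cubes}

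In this section $Q$ is a group with a finite-index normal subgroup $Q_0$ acting properly and cocompactly on a CAT(0) cube complex. Two elements \emph{almost commute} if they have nonzero powers that commute.

\subsection{Hulls}
A free abelian subgroup of $Q_0$ is \emph{highest} if none of its finite-index subgroups lies in an abelian subgroup of larger rank. Every finitely generated abelian subgroup of $Q$ is virtually contained in a highest one. Translation length in the CAT(0) metric gives a Euclidean norm on each free abelian subgroup of $Q_0$ \cite[II.7.1]{BH}.

\begin{theorem}[Wise--Woodhouse \cite{WW}]\label{t:WW}
If $A$ is highest, then $A\otimes\Q$ has an orthogonal basis such that, for every highest $A'$, the subspace $(A\cap A')\otimes\Q$ is spanned by a subset of this basis.
\end{theorem}

This is \cite[Theorem 4.1]{WW}. The basis there is orthogonal because its elements translate along different factors of a convex product of quasilines \cite[Theorem 3.6, Lemma 4.2]{WW}. We call the span of a subset of the basis a \emph{coordinate subspace}.

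For $x\in Q$, consider the finite intersections of highest subgroups that contain a positive power of $x$. One of least rank is called the \emph{hull} $H(x)$. It is well defined up to commensurability. If $A$ is highest and contains a positive power of $x$, then $H(x)\otimes\Q$ is a coordinate subspace of $A\otimes\Q$ containing $x$. If $g$ commutes with $x$, then some highest subgroup contains positive powers of both. So every element of $H(x)$ almost commutes with $g$.

\subsection{Three obstructions}

\begin{lemma}\label{l:dist}
Let $A\le Q$ be finitely generated abelian and let $x_1,x_2\in A$. There are an abelian subgroup $\hat A$ virtually containing $A$, elements $y_1,y_2\in\hat A$, and $N\ge1$, such that $(x_1x_2)^N=y_1y_2$ and each $y_i$ almost commutes with every element that commutes with $x_i$ or with $x_1x_2$.
\end{lemma}

\begin{proof}
Take $\hat A$ highest. Let $W_1,W_2,W$ be the subspaces of $\hat A\otimes\Q$ spanned by the hulls of $x_1$, $x_2$, $x_1x_2$. They are coordinate subspaces, so
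\[x_1x_2\in W\cap(W_1+W_2)=(W\cap W_1)+(W\cap W_2).\]
Now clear denominators.
\end{proof}

We may replace $y_1,y_2,N$ by $y_1^m,y_2^m,mN$ for any $m\geq1$, and will do so without comment.

\begin{lemma}\label{l:cycle}
Let $n\ge3$. There are no homomorphisms $f_1,\dots,f_n\colon Q\to\Z$ with sum zero, elements $g_1,\dots,g_n\in Q$, and finitely generated abelian subgroup $A$, such that:
\begin{enumerate}
\item $(f_1,\dots,f_n)$ maps $A$ onto the vectors in $\Z^n$ with sum zero;
\item $g_i$ commutes with $A\cap\ker f_i$;
\item $f_i$ vanishes on every element that almost commutes with $g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_1,x_2\in A$ mapping to $e_1-e_n$ and $e_2-e_1$, and apply Lemma~\ref{l:dist}. For $i\ne n$, the element $g_i$ commutes with $x_1$ or with $x_1x_2$, so $f_i(y_1)=0$. Hence $f_n(y_1)=0$. Since $g_n$ commutes with $x_2$, also $f_n(y_2)=0$. But $f_n(x_1x_2)=-1$.
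\end{proof}

The third obstruction adapts the proof in \cite{Haettel} that the four-strand braid group and its central quotient are not virtually cocompactly cubulated. We need a version that tests elements in a quotient.

\begin{lemma}\label{l:braid}
Let $\alpha,\beta,\gamma\in Q$ satisfy $\alpha\beta\alpha=\beta\alpha\beta$ and $\alpha\gamma=\gamma\alpha$, and put $z=(\alpha\beta)^3$. Let $q$ be a homomorphism from $Q$ to any group, with $q(z)$ of infinite order. Then some element of infinite order in $q(Q)$ almost commutes with each of $q(\alpha)$, $q(\beta)$ and $q(\gamma)$.
\end{lemma}

\begin{proof}
Suppose not. The element $z$ is central in $J=\<\alpha,\beta\>$, so $J$ acts by conjugation on $W=H(z)\otimes\Q$. Each element of $J$ acts with finite order, since it almost commutes with all of $H(z)$. A finitely generated linear torsion group is finite. So some finite-index subgroup $J_0\le J\cap Q_0$ centralizes a finite-index subgroup of $H(z)$. By the flat torus theorem \cite[II.7.1]{BH}, $J_0$ acts by translations on the Euclidean factor of the minimal set of that subgroup. This gives a homomorphism $p\colon J_0\to W\otimes\R$. On an element of $J_0$ lying in a highest subgroup that virtually contains $H(z)$, the map $p$ is orthogonal projection to $W\otimes\R$.

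Let $W_0\subset W$ be spanned by the elements whose image under $q$ has finite order. Then $z\notin W_0$. Let $\alpha'=h\alpha h^{-1}$ with $h\in J$, and choose a highest subgroup containing positive powers of $z$ and $\alpha'$. Both hulls span coordinate subspaces for its orthogonal basis. So if $\alpha'^m\in J_0$, then $p(\alpha'^m)$ lies in the span of $H(z)\cap H(\alpha')$. Elements of this intersection almost commute with $h\alpha h^{-1}$, $h\beta h^{-1}$ and $h\gamma h^{-1}$, so they lie in $W_0$.

Thus the induced map $J_0\to(W/W_0)\otimes\R$ kills all those powers of conjugates of $\alpha$ that lie in $J_0$. Its transfer to $J$ therefore kills $\alpha$. The transfer also kills the conjugate $\beta$, so it is zero. But it sends a central element $z^m\in J_0$, $m>0$, to $[J:J_0]\,m\,z\neq0$.
\end{proof}

\section{Obstructions in automorphism groups}\label{s:obstructions}

\subsection{Pure symmetric outer automorphisms}

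\begin{proof}[Proof of Theorem~\ref{t:pso}]
Let $K_1,\dots,K_n$ be a loop in $\Delta_a$, with $n\ge3$ distinct vertices and indices modulo $n$. Let $A$ be generated by the partial conjugations with multiplier $a$. Write the edge $\{K_i,K_{i+1}\}$ as $\{[b]_a,L\}$, where $L$ is a component of $\G-\st(b)$, and choose $c\in L$. Let $g_i$ be the partial conjugation of $L$ by $b$.

The vertices $a,b,c$ are pairwise nonadjacent. Killing all other vertices gives a map $\pso\to\mathrm{PSO}(F_3)$. The target is free, with a basis $\mathsf a,\mathsf b,\mathsf c$ of partial conjugations with multipliers $a,b,c$ \cite[Section 1.3]{DW}. With suitable signs, $g_i$ maps to $\mathsf b$, and $x\in A$ maps to $\mathsf a^{x(K_i)-x(K_{i+1})}$. Let $f_i$ be the exponent sum of $\mathsf a$. It kills the partial conjugations with multiplier other than $a$, so $\sum f_i=0$.

Condition (1) of Lemma~\ref{l:cycle} is clear, and (2) follows from Lemma~\ref{l:comm}. An element that almost commutes with $g_i$ maps into $\<\mathsf b\>$, which gives (3). So $\pso$ is not virtually cocompactly cubulated. The last sentence of the theorem follows because $\pso$ is a RAAG when all support graphs are forests \cite{DW}.
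\end{proof}

\subsection{Chains and twists}

\begin{proposition}\label{p:C12}
If $G$ is virtually cocompactly cubulated, then {\rm(C1)} and {\rm(C2)} hold.
\end{proposition}

\begin{proof}
Cyclic subgroups of $G$ are undistorted. So no two elements of $G$ have a commutator that has infinite order and commutes with both. If (C2) fails for $(u,a)$, let $K$ be a component of $\G-\st(u)$ that meets $\G-\st(a)$. The twist $u\mapsto ua$ and the conjugation of $K$ by $u$ form such a pair: their commutator conjugates $K$ by $a^{\pm1}$, which is a nonconstant function on the pieces of $a$. This proves (C2).

Suppose that $u\le v\le w$ are distinct. If $v$ and $w$ were adjacent, then $u\mapsto uv$ and $v\mapsto vw$ would form such a pair. So the last two vertices of a chain are never adjacent. Let $S=\{s:u\le s\le w\}$. No $s\in S-\{u\}$ is adjacent to $w$. Nor is $u$, since $\lk(u)\subset\st(v)$. As $w$ dominates every vertex of $S$, it follows that $A_S$ is free, of rank $n\ge3$.

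If $y\notin S$ and $y\le w$, then $u\not\le y$. So there is $z\in\lk(u)-\st(y)$, and $z\in\st(s)$ for all $s\in S$. Lemma~\ref{l:sub} therefore gives $q\colon G\to\out(A_S)$. Each letter of $S-\{w\}$ is a piece of $w$, so $q(M_w)$ has rank $2n-3$. This is the virtual cohomological dimension of $\out(F_n)$ \cite{CuV}.

For $p\in\{u,u^{-1}\}$ and $s\in\{v,v^{-1}\}$, let $g=g_{p,s}\in G$ send $p$ to $ps^{-1}ws$ and fix the other vertices. Normalize $x\in M_w$ so that $x(p)=0$. Then $\phi_xg^m$ and $g^m\phi_x$ agree on the vertices other than $u$, and they send $p$ to
\[w^{-x(p^{-1})}\,p\,w^{-x(s)}s^{-1}w^ms\,w^{x(s)}\qquad\text{and}\qquad w^{-x(p^{-1})}\,p\,s^{-1}w^ms\]
respectively. So $x$ commutes with $g$ if $x(p)=x(s)$. If $x(p)\neq x(s)$ and $m\ne0$, these words are not conjugate, so $q(x)$ does not almost commute with $q(g)$.

Apply Lemma~\ref{l:dist} to $A=M_w$, $x_1=1_u$ and $x_2=1_v$. The abelian group $q(\hat A)$ has rank at most $2n-3$, so we may assume that $q(y_i)=q(z_i)$ with $z_i\in M_w$. For each $i$, three of the four elements $g_{p,s}$ commute with $x_i$ or with $x_1x_2$. Hence $z_i(p)=z_i(s)$ for three of the four pairs $(p,s)$, and $z_i$ is constant on the letters $u^{\pm1},v^{\pm1}$. Then so is $N(1_u+1_v)$, which is false.
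\end{proof}

\subsection{Exceptional pairs}

\begin{proposition}\label{p:C3}
If $G$ is virtually cocompactly cubulated, then {\rm(C3)} holds.
\end{proposition}

\begin{proof}
We know that (C1) holds. Let $(u,a)$ be exceptional, and let $K$ be a component of $\G-\st(u)$ with $a\notin K$. We use the notation of Lemma~\ref{l:based}, so that $u,a\in X$.

\emph{Step 1: $a\not\le u$.} Otherwise, by (C1), neither $u$ nor $a$ dominates a third vertex. Composing $q_K$ with the map that kills $X-\{u,a\}$ then gives $q\colon G\to\aut(\<u,a\>)$. Consider the folds
\[\alpha\colon u\mapsto ua,\qquad\beta\colon a\mapsto au^{-1},\qquad\gamma\colon u\mapsto au.\]
They satisfy the relations of Lemma~\ref{l:braid} (compare \cite{DFG}), and $q$ sends them to their restrictions. Moreover $q(\alpha\beta)^6$ is conjugation by $uau^{-1}a^{-1}$. Suppose that $\phi\in\aut(\<u,a\>)$ commutes with the $m$th powers of all three, where $m>0$. Its matrix commutes with two opposite unipotent matrices, so it is $\pm I$, and $\phi^2$ is conjugation by some $g$. This $g$ is fixed by $\gamma^m\alpha^{-m}$, which is conjugation by $a^m$. So $g\in\<a\>$. As $g$ is also fixed by $\beta^m$, it is trivial. This contradicts Lemma~\ref{l:braid}.

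\emph{Step 2: $X\subset\st(a)\cup\{u\}$.} Suppose that $b$ is another vertex of $X$. Let $x_1$ be the fold $u\mapsto ua$, and let $x_2$ send each $c\in[b]_a$ to $a^{-1}ca$. Both fix $K$. The automorphisms $x_1$, $x_2$ and $x_1x_2$ fix $b$, $u$ and $ubu^{-1}$ respectively, so they commute with $\kappa_b$, $\kappa_u$ and $\kappa_{ubu^{-1}}$ respectively. By Lemmas~\ref{l:dist} and~\ref{l:based}, $q_K(y_2)$ fixes $u$, while $q_K(y_1)$ fixes $b$ and $ubu^{-1}$. Therefore
\[ua^N=q_K(y_1y_2)(u)=q_K(y_1)(u)\in u\,C(b).\]
This is impossible, as $a$ and $b$ are not adjacent.

\emph{Step 3: $\G-\st(u)$ has only two components.} Let $K'$ be a third, and write $\kappa'_g$ for the corresponding automorphisms. For $y\in G$, let $\mu(y)$ be the coefficient of $a$ in the image of $u$ in $H_1(A_\G)$. By (C1) and Step 1, $\mu$ is a homomorphism, and it can be read off from either $q_K$ or $q_{K'}$. Apply Lemma~\ref{l:dist} to the fold $x_1\colon u\mapsto ua$ and $x_2=\kappa'_a$.

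Since $x_2$ commutes with $\kappa_u$, the map $q_K(y_2)$ fixes $u$, and $\mu(y_2)=0$. Next, $x_1$ commutes with $\kappa'_a$ and $\kappa'_{uau^{-1}}$, and $x_1x_2$ commutes with $\kappa'_{u^{-1}au}$. So $q_{K'}(y_1)$ fixes $a$, $uau^{-1}$ and $u^{-1}au$. It therefore sends $u$ into $uC(a)\cap C(a)u$. Retracting onto the free group $\<u,a\>$ shows that $\mu(y_1)=0$. But $\mu(y_1y_2)=N$.

\emph{Step 4.} The vertices $\{u\}$ and $K$ are joined in $\Delta_a$. We show that neither lies on another edge $\{[b]_a,L\}$, where $L$ is a component of $\G-\st(b)$.
\begin{itemize}
\item If $b=u$, then $L=K$ by Step 3.
\item If $L=K$, then $b=u$ by Step 2.
\item If $L=\{u\}$ and $b\notin K$, then $u\le b$ and so $b\in X$, contrary to Step 2.
\item If $b\in K$ and $L\ne\{u\}$, then the neighbors of $L$ outside $L$ lie in $\lk(a)\cap\lk(b)\subset\lk(u)$. So $L$ is a third component of $\G-\st(u)$, contrary to Step 3.\qedhere
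\end{itemize}
\end{proof}

\subsection{A presentation}
In this subsection and the next we assume (C1)--(C3). Call distinct vertices $u,a$ \emph{equivalent} if $u\le a\le u$. By (C1) they are then not comparable with any third vertex. Let $V_1$ be the set of vertices that are not equivalent to another, and let $U$ be generated by the groups $M_a$ with $a\in V_1$.

If $(u,a)$ is exceptional, we call $u$ exceptional too. By (C3), $\G-\st(u)$ then has exactly two components, so $u$ has two pieces and $M_u\cong\Z$. If $(u,a)$ is a nonadjacent dominated pair in $V_1$ that is not exceptional, then $M_u$ is trivial.

\begin{proposition}\label{p:split}
We have $G=\SL_2(\Z)^m\times\Z^k\times U$. Here $m$ is the number of equivalent pairs, and the twists of the dominated pairs in $V_1$ form a basis of $\Z^k$.
\end{proposition}

\begin{proof}
If $u$ and $a$ are equivalent and nonadjacent, then $\G-\st(u)=\{a\}$ by (C3), so $\<u,a\>$ is a direct factor of $A_\G$. The generators with multiplier $u$ or $a$ generate $\SL_2(\Z)\le\out(F_2)$, and they commute with all the others.

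Next we claim that a twist $\tau\colon u\mapsto ua$ commutes in $G$ with every generator $\phi$ other than $a\mapsto au$. Let $b$ be the multiplier of $\phi$.
\begin{itemize}
\item Let $\phi$ be a transvection of $v$. Then $b\ne u$ and $v\neq a$ by (C1). This proves the claim if $v\ne u$. If $v=u$, then $a\in\st(b)$, and the claim again follows.
\item Let $\phi$ conjugate a component $K$, with $b\ne u$. The claim is clear unless $K$ contains exactly one of $u$ and $a$. Since $\st(u)\subset\st(a)$, that happens only if $u\in K$ and $a\in\st(b)$. Then $a$ commutes with $b$, so $\tau$ commutes with $\phi$.
\item Let $\phi$ conjugate $K$ by $u$. The claim is clear if $K\subset\st(a)$. By (C2) this covers all components but at most one, and the product over all components is inner.
\end{itemize}
If $u$ and $a$ are equivalent and adjacent, then $M_u$ and $M_a$ are trivial by (C1) and (C2), and the two twists generate $\SL_2(\Z)$.

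So the listed subgroups commute and generate $G$. The product is direct because $\SL_2(\Z)^m\times\Z^k$ acts faithfully on $H_1(A_\G)$, and by (C1) its matrices involve different entries from those of $U$.
\end{proof}

\begin{proposition}\label{p:pres}
The group $U$ is the quotient of the free product of the $M_a$, $a\in V_1$, by the following relations, for $x\in M_a$ and $y\in M_b$.
\begin{enumerate}[\rm(P1)]
\item $[x,y]=1$ if $a$ and $b$ are adjacent.
\item $[x,y]=1$ if $a$ and $b$ are nonadjacent and incomparable, and \eqref{e:comm} holds.
\item $t^{-1}xt=x'$ as in Lemma~\ref{l:comm}{\rm(3)}, for each exceptional pair $(u,a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the group so defined. Lemma~\ref{l:comm} gives a surjection $\mathcal U\to U$, and we construct a left inverse. The relations are invariant under $\Sigma$. Let $\bar\Sigma$ be the image of $\Sigma$ in $\aut(\mathcal U)$.

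We use Day's presentation of $\aut(A_\G)$ \cite[Section 2.4]{Day}. Its generators are the signed symmetries and the Whitehead automorphisms $(A,a)$. Here $A$ is a set of letters containing the letter $a$ but not $a^{-1}$, and each letter of $A-a$ is multiplied on the right by $a$. The letters of $A$ outside $\st(a)$ form a union of pieces. Define a map to $\mathcal U\rtimes\bar\Sigma$ as follows. A signed symmetry goes to its class in $\bar\Sigma$. If $a\in V_1$, then $(A,a^{\pm1})$ goes to $\pm1_A\in M_a$, where $1_A$ is restricted to the pieces of $a$. All other $(A,a)$ go to the identity.

Day's relations (R1) and (R2) describe inverses and products for a fixed multiplier. Relations (R6) and (R7) describe the action and multiplication of $\Sigma$, and (R8)--(R10) concern inner automorphisms, which map to the identity. All these are respected. Relation (R5) involves only automorphisms whose multipliers lie in an equivalent pair, and a signed symmetry exchanging that pair. This symmetry preserves every piece of every vertex in $V_1$, so all terms map to the identity. The remaining relations are
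\begin{align*}
(B,b)(A,a)(B,b)^{-1}&=(A,a)&&\text{if }b^{-1}\notin A,\tag{R3}\\
(B,b)(A,a)(B,b)^{-1}&=(A,a)(B-b+a,a)&&\text{if }b^{-1}\in A.\tag{R4}
\end{align*}
In both, $a^{\pm1}\notin B$ and $b\notin A$, and either $a,b$ are adjacent or $A\cap B=\emptyset$. In (R4) we have $b\le a$. Both relations are clearly respected if a multiplier lies outside $V_1$, so assume that neither does.

Suppose that $a$ and $b$ are adjacent. Then (R3) follows from (P1). So does (R4), because by (C1) and (C2) the set $B$ contains all or none of the letters outside $\st(a)$, so that $(B-b+a,a)$ maps to the identity. If $a$ and $b$ are nonadjacent and incomparable, only (R3) occurs, and it follows from (P2).

Finally let $a$ and $b$ be nonadjacent and comparable. The hypotheses of (R3) are symmetric, so we may assume that $b=u^{\pm1}$ with $u\le a$. If $B$ contains no piece of $u$, both relations are trivially respected. Otherwise $(u,a)$ is exceptional and $B$ contains just the piece $K\not\ni a$. The image $x$ of $(A,a)$ then has $x(K)=x(b)=0$. By (P3), conjugating $x$ by the image $t^{\pm1}$ of $(B,b)$ changes its value on $K$ to $x(b^{-1})$. This is what (R3) and (R4) require.

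The resulting homomorphism kills inner automorphisms, and it restricts to the identity on each $M_a$ with $a\in V_1$.
\end{proof}

\subsection{Loops}
Let $\Delta_a^\pm$ be the graph on the pieces of $a$ obtained from $\Delta_a$ by doubling each one-vertex component, together with its edges. By (C1), two one-vertex components are never joined in $\Delta_a$. So (C4) says exactly that every $\Delta^\pm_a$ is a forest.

By (C3), an exceptional pair $(u,a)$ gives a connected component of $\Delta_a^\pm$ that is a path $u,K,u^{-1}$. We call it an \emph{exceptional path}. If $a\in V_1$ is not itself exceptional, every other edge has the form $\{[b]_a,L\}$, where $b\in V_1$ is nonadjacent to and incomparable with $a$, and $L$ is a common piece.

\begin{proposition}\label{p:C4}
If $G$ is virtually cocompactly cubulated, then {\rm(C4)} holds.
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_n$ be a loop in $\Delta_a^\pm$. As $a$ has at least three pieces, it lies in $V_1$ and is not exceptional. The loop avoids the exceptional paths. Write its $i$th edge as $\{[b]_a,L\}$ as above. Define a map from $U$ to the free group on $\mathsf a,\mathsf b$ by
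\[x\mapsto\mathsf a^{x(K_i)-x(K_{i+1})}\quad(x\in M_a),\qquad y\mapsto\mathsf b^{\,y(L)-y(a)}\quad(y\in M_b),\]
killing the other groups $M_c$.

This respects (P1) and (P2). It respects (P3) provided that the edge $\{[a]_b,L\}$ is not in an exceptional path of $\Delta_b^\pm$. If it were, then $L$ would be a letter of an exceptional vertex $u$, since $[a]_b$ has more than one vertex. As $L$ is a piece of $a$, it would lie on an exceptional path of $\Delta_a^\pm$, and it does not.

Extend the map to $G$ by Proposition~\ref{p:split}. Let $f_i$ be the exponent sum of $\mathsf a$, and let $g_i=1_L\in M_b$. As in the proof of Theorem~\ref{t:pso}, these and $A=M_a$ contradict Lemma~\ref{l:cycle}.
\end{proof}

\section{Finding a graph product}\label{s:product}

Throughout this section we assume (C1)--(C4).

\subsection{A smaller generating set}
We choose bases indexed by edges, as Day and Wade do for $\pso$. For $a\in V_1$, extend the forest $\Delta_a^\pm$ to a tree on the same vertices, so that the new edges meet an exceptional path $u,K,u^{-1}$ only at $u^{-1}$. The differences $x(K')-x(K'')$ along the edges form a basis of $\hom(M_a,\Z)$. Our generators for $U$ are the elements of the dual bases, with convenient signs.

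The generators dual to the edges $\{K,u\}$ and $\{K,u^{-1}\}$ of an exceptional path are $1_u$ and $1_u+1_K$. All other generators in $M_a$ are constant on that path.

Let $u$ be exceptional. Label the components $K_0,K_1$ of $\G-\st(u)$ so that $K_0$ contains a vertex dominating $u$. The generator of $M_u$ is $t_u=1_{K_1}$. For an exceptional pair $(u,a)$ we name the two generators above as follows:
\[(r_{u,a},\ell_{u,a})=\begin{cases}(1_u,\ 1_u+1_{K_1})&\text{if }a\in K_0,\\(1_u+1_{K_0},\ 1_u)&\text{if }a\in K_1.\end{cases}\]

\begin{proposition}\label{p:basis}
On these generators, $U$ has a presentation consisting of the relations $t_u^{-1}r_{u,a}t_u=\ell_{u,a}$ and of commutators of certain pairs of generators. Call such a pair \emph{joined}.
\begin{enumerate}
\item The generator $r_{u,a}$ is joined to all others except $t_u$ and those $\ell_{u,b}$ for which $a$ and $b$ lie in different components of $\G-\st(u)$. The same holds with $r$ and $\ell$ exchanged.
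\item If both $K_0$ and $K_1$ contain vertices dominating $u$, then $t_u$ is joined to all other generators except the $r_{u,a}$ and $\ell_{u,a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Generators in the same $M_a$ are joined, as are those covered by (P1). For a common piece $L$, the two factors in \eqref{e:comm} are, up to sign, the coordinates of $x$ and $y$ at the edges $\{[b]_a,L\}$ and $\{[a]_b,L\}$. Say that the two generators dual to these edges \emph{conflict}. Then (P2) is equivalent to saying that a generator in $M_a$ and one in $M_b$ commute unless they conflict. Relation (P3) is equivalent to $t_u^{-1}r_{u,a}t_u=\ell_{u,a}$ together with the commutation of $t_u$ and the remaining generators in $M_a$.

An edge $\{K,u^{\pm1}\}$ has the form $\{[b]_a,L\}$, with $b$ incomparable with $a$, exactly when $L=u^{\pm1}$, $b\in K$ and $u\le b$. This gives (1). If $K_i$ contains a vertex dominating $u$, then every vertex of $\lk(u)$ has a neighbor in $K_i$. So $K_i$ can be a piece of $b$ only if $u\le b$. Under the hypothesis of (2), $t_u$ therefore has no conflicts.
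\end{proof}

\subsection{Adding reflections}
For each exceptional $u$, Proposition~\ref{p:basis} gives an involution $j_u$ of $U$ that inverts $t_u$, exchanges each $r_{u,a}$ with $\ell_{u,a}$, and fixes the other generators. These involutions commute. We do not claim that they come from $\out(A_\G)$. In $U\rtimes\<j_u\>_u$ put
\[s_u=t_uj_u,\qquad s'_u=j_ut_u=j_us_uj_u.\]
Let $W$ be the subgroup generated by the $s_u$, the $s'_u$, and the generators of $U$ other than the $t_u$.

We rewrite the presentation of $U\rtimes\<j_u\>_u$ using $t_u=s_uj_u$. The relation $j_ut_uj_u=t_u^{-1}$ becomes $s_u^2=1$. The relation $t_u^{-1}r_{u,a}t_u=\ell_{u,a}$ becomes $[s_u,r_{u,a}]=1$. A commutator relation involving $t_u$ becomes the same relation with $s_u$. It follows that the group is $W\rtimes\<j_u\>_u$, where $W$ is a graph product of cyclic groups and the $j_u$ act by graph symmetries.

The graph of $W$ is obtained from the graph of joined generators by replacing each $t_u$ with two nonadjacent vertices $s_u,s'_u$ of order two, each having the neighbors of $t_u$. In addition, $s_u$ is joined to every $r_{u,a}$ and $s'_u$ to every $\ell_{u,a}$.

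To remove the involutions we pair each with a nonadjacent vertex. This is in the spirit of the visual subgroups studied in \cite{DL}.

\begin{lemma}\label{l:trade}
In a graph product of cyclic groups, let $s$ be a vertex of order two. Let $c$ be a vertex of infinite order adjacent to all other vertices except $s$. Then $cs$, $c^2$ and the remaining vertices generate a subgroup of index two. It is the graph product on the same graph, with $cs$ and $c^2$ of infinite order in place of $s$ and $c$.
\end{lemma}

\begin{proof}
Apply the Reidemeister--Schreier method, with transversal $\{1,c\}$, to the map onto $\Z/2$ that is nontrivial exactly on the vertices $s$ and $c$. The Schreier generators are $cs$, $sc^{-1}$, $c^2$, and $v$, $cvc^{-1}$ for each other vertex $v$. The relation $s^2$ makes the first two inverse. The relation $[c,v]$ gives $cvc^{-1}=v$ and $[c^2,v]=1$. A relation $[s,v]$ gives $[cs,v]=1$. The other relations are unchanged.
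\end{proof}

\begin{proposition}\label{p:positive}
The group $G$ is commensurable with a graph product of cyclic groups. If {\rm(C5)} also holds, it is commensurable with a RAAG.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:split}, $G$ is commensurable with $F_2^m\times\Z^k\times W$. Suppose that (C5) holds, and choose one exceptional pair $(u,a)$ for each exceptional $u$. In the graph of $W$, the vertex $\ell_{u,a}$ is adjacent to all others except $s_u$, and $r_{u,a}$ is adjacent to all others except $s'_u$. Applying Lemma~\ref{l:trade} twice for each $u$ produces a RAAG of finite index in $W$.
\end{proof}

Graph products of cyclic groups are virtually compact special \cite{Kim}. With Propositions~\ref{p:C12}, \ref{p:C3} and~\ref{p:C4}, this proves part (1) of Theorem~\ref{t:main}.

\section{Finite-index right-angled Artin subgroups}\label{s:finite}

Both obstructions in this section come from the finiteness of the defining graph of a RAAG. When an exceptional vertex is badly placed, we construct infinitely many subgroups or elements that would all have to be in standard position.

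\subsection{Commensurability}

\begin{proposition}\label{p:C5}
If {\rm(C1)--(C4)} hold and {\rm(C5)} fails, then $G$ is not commensurable with a RAAG.
\end{proposition}

\begin{proof}
Let (C5) fail at $u$. For $i=0,1$, let $R_i$ and $L_i$ be the free abelian groups generated by the $r_{u,a}$ and by the $\ell_{u,a}$ with $a\in K_i$. All four are nontrivial. By Proposition~\ref{p:basis}, $G$ has a direct factor $E$ that is an HNN extension of
\[(R_0*L_1)\times(R_1*L_0),\]
in which $t_u$ conjugates $R_0\times R_1$ to $L_1\times L_0$. Let $d$ be the rank of these edge groups.

Let $T$ be the Bass--Serre tree, with its edges oriented, and write the stabilizer of a vertex $v$ as $P_v=P_{v,1}\times P_{v,2}$. Free factors are malnormal, so the stabilizers of two distinct edges at $v$ meet in a group of rank less than $d$. They meet trivially if one edge is incoming and the other outgoing. A finite-index subgroup of $P_{v,i}$ is nonabelian, so it fixes only $v$, and its centralizer in $E$ is $P_{v,3-i}$. In particular, finite-index subgroups of $E$ have trivial center.

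Suppose that $G$ is commensurable with a RAAG. By Lemma~\ref{l:join}, some finite-index subgroup $H\le E$ is also a finite-index subgroup of a RAAG $\bA$. We may assume that $H$ is normal in $\bA$.

\emph{Step 1: vertex groups are virtually parabolic.} Let $Q_{v,1}$ be the centralizer of $H\cap P_{v,2}$ in $\bA$. It contains $H\cap P_{v,1}$ with finite index and is torsion-free, so it has trivial center. By (F3) it is conjugate to some $A_S$. Its centralizer $Q_{v,2}$ is the corresponding conjugate of $A_{\lk S}$, and contains $H\cap P_{v,2}$ with finite index. So $Q_v=Q_{v,1}\times Q_{v,2}$ is a self-normalizing parabolic subgroup commensurable with $P_v$.

\emph{Step 2: $\bA$ acts on $T$.} Let $J_1\times J_2\le E$, where each $J_i$ is finitely generated and contains $F_2$. If $J_1$ contained a hyperbolic element, then $J_2$ would preserve its axis and be solvable. So $J_1$ fixes a vertex. This vertex is unique, and hence $J_2$ fixes it too.

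For $g\in\bA$, apply this to $J_i=g(H\cap P_{v,i})g^{-1}$. Since parabolic subgroups are closed under roots, we get $gQ_vg^{-1}\le Q_w$ for some $w$. No $Q_v$ contains another, so the same argument for $g^{-1}$ gives equality. Thus $\bA$ permutes the vertices of $T$, with stabilizers $Q_v$. It preserves adjacency, because distinct vertices $v,w$ are adjacent exactly when $Q_v\cap Q_w$ has rank $d$.

For an edge $e=\{v,w\}$ let $Z_e=Q_v\cap Q_w$, a parabolic subgroup. It fixes no vertex outside $e$, so it has index at most two in its normalizer. By (F3) it is self-normalizing. If $g\in Q_{v,i}$, then $Z_e\cap Z_{ge}$ contains the infinite group $Z_e\cap Q_{v,3-i}$. Hence $Q_v$ preserves the set of outgoing edges at $v$.

\emph{Step 3: an infinite path of standard subgroups.} After conjugating the basis of $\bA$, some $Q_v$ is standard. Choose an outgoing edge $e=\{v,w\}$. By (F3), after moving $e$ by an element of $Q_v$, the group $Z_e$ is standard, and $e$ is still outgoing.

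Write $Q_w=gA_Sg^{-1}$. By (F3) we can change $g$ by an element of $A_S$ so that $g^{-1}Z_eg$ is standard. Conjugate standard subgroups are equal, so $g$ normalizes $Z_e$. Then $g\in Z_e\le Q_w$, and $Q_w=A_S$ is standard. Repeating this gives an infinite directed path in $T$ along which all the groups $Q_v$ are standard. They are distinct, but $\bA$ has only finitely many standard parabolic subgroups.
\end{proof}

With Proposition~\ref{p:positive}, this proves part (2) of Theorem~\ref{t:main}.

\subsection{Realizing the reflections}
In this subsection we assume (C1)--(C5). The basic group is that of Burns, Karrass and Solitar \cite{BKS},
\[B=\<t,r\mid[r,t^{-1}rt]\>.\]
Its close relation to the RAAG on a path with four vertices goes back to Niblo and Wise \cite{NW}. The kernel $B_0$ of the $t$-exponent is the RAAG with generators $r_i=t^{-i}rt^i$, $i\in\Z$, in which consecutive generators commute.

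An element of $B$ has \emph{level} $i$ if it is conjugate in $B_0$ to a nontrivial power of $r_i$. Conjugation by any element shifts all levels by the same amount. If elements of levels $i$ and $j$ commute, then $|i-j|\le1$, as one sees by retracting $B_0$ onto $\<r_i,r_j\>$. An element commuting with nontrivial powers of $r_{-1}$ and $r_1$ lies in $B_0$, and hence in $\<r_0\>$. In particular, finite-index subgroups of $B$ have trivial center.

For an exceptional pair $(u,a)$, write $t=t_u$, $r=r_{u,a}$ and $\ell=\ell_{u,a}$, and let $K$ be the component of $\G-\st(u)$ not containing $a$. Killing the other generators and the other direct factors gives a retraction $q\colon G\to\<t,r\>\cong B$.

\begin{lemma}\label{l:tight}
If $\G-\st(a)$ has two components, then $a$ is the only vertex forming an exceptional pair with $u$, and $B_u=\<M_u,M_a\>\cong B$ is a direct factor of $G$.
\end{lemma}

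\begin{proof}
The pieces of $a$ are $u$, $u^{-1}$ and $K$, so $M_a=\<r,\ell\>$. Any $b\in K_0-\{a\}$ is adjacent to $a$, and $\lk(b)\subset K_0\cup\lk(u)\subset\st(a)$. So $b\le a$, and $b$ does not dominate $u$, by (C1). Also $K$ is not a component of $\G-\st(b)$, by (C2). As in Proposition~\ref{p:basis}, $K_0$ is not a piece of any vertex incomparable with $u$. So $t$ has no conflicts, and $t,r,\ell$ are joined to all other generators.
\end{proof}

Write $g\in\out(A_\G)$ as $h\sigma$, with $h\in G$ and $\sigma\in\Sigma$. The matrices of $G$ on $H_1(A_\G)$ have diagonal entry $1$ at each vertex of $V_1$. So the action of $\sigma$ on the letters of $V_1$ depends only on $g$, and defines an action of $\out(A_\G)$ on these letters. We speak of $g$ \emph{fixing} or \emph{inverting} a letter in this sense. A nontrivial power of a $G$-conjugate of $r$ acts on $H_1(A_\G)$ by an elementary matrix $u\mapsto u+na$, which commutes with the image of $G$. Therefore:
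\begin{equation}\label{e:sign}
\text{an element commuting with such a power fixes both $u$ and $a$ or inverts both.}
\end{equation}

\begin{lemma}\label{l:climb}
If a RAAG $\bA$ has finite index in $\out(A_\G)$, then some element of $\bA$ inverts $u$ and $a$.
\end{lemma}

\begin{proof}
Suppose not. Choose $N\geq1$ so that all $N$th powers in $\out(A_\G)$ lie in $\bA\cap G$. Call a $G$-conjugate of $r^N$ a \emph{rung}, and give it the level of its image under $q$. A rung $hr^Nh^{-1}$ commutes with the rung $h\ell^Nh^{-1}$, whose level is one higher.

Let $g=h\sigma\in\bA$ commute with a rung. By \eqref{e:sign} and our assumption, $\sigma$ fixes the letters $u$ and $a$, and so it preserves $K$. Hence $\sigma$ commutes with $r$, and $q(\sigma y\sigma^{-1})=q(y)$ for all $y\in G$. Conjugation by $g$ therefore permutes the rungs and shifts their levels by a constant. It fixes one rung, so it preserves levels.

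After conjugating the basis of $\bA$, the rung $w_0=r^N$ is cyclically reduced. Given a cyclically reduced rung $w_i$ of level $i$, choose a rung of level $i+1$ commuting with it. By (F2), an element of $C(w_i)$ conjugates this to a cyclically reduced element $w_{i+1}$. By the previous paragraph, $w_{i+1}$ is again a rung of level $i+1$, and it commutes with $w_i$.

Let $w_i=hr^Nh^{-1}$. Each pure factor $p$ of $w_i$ commutes with $hr_{-1}^Nh^{-1}$ and $hr_1^Nh^{-1}$, so $q(p^N)$ is a power of $q(hrh^{-1})$. These powers are not all trivial. So $w_i$ has a pure factor $p_i$ such that $q(p_i^N)$ has level $i$.

The elements $p_i$ and $p_{i+1}$ commute and have no common nontrivial power. By (F2), $\supp p_{i+1}\subset\lk\supp p_i$. There are $i<j$ with $\supp p_i=\supp p_j$, and then $p_i$ commutes with $p_{j+1}$. This is a contradiction, as the levels differ by at least two.
\end{proof}

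\begin{proposition}\label{p:C6}
The group $\out(A_\G)$ has a finite-index subgroup that is a RAAG if and only if {\rm(C6)} holds.
\end{proposition}

\begin{proof}
Let $\bA$ be such a subgroup, and choose $N$ as above. Let $(u,a)$ be exceptional, and let $g\in\bA$ invert $u$ and $a$. The element $\zeta=1_u+1_{u^{-1}}+1_K\in M_a$ is constant on each component of $\Delta_a^\pm$, so it is central in $G$ by Propositions~\ref{p:split} and~\ref{p:pres}. Thus $g^N$ commutes with $\zeta^N$, and by (F1) so does $g$. But $g\zeta g^{-1}=\zeta^{-1}$. So $\zeta$ is a constant function, and $\G-\st(a)$ has two components.

By Lemma~\ref{l:tight} we now have
\begin{equation}\label{e:prod}
G=G'\times\prod_uB_u,
\end{equation}
where $G'$ is the product of $\SL_2(\Z)^m$ and a RAAG. Apply Lemma~\ref{l:join} to the intersections of these factors with $\bA$. For each $u$ we get $\bA=\bA_u\times\bA_u'$. The group $\bA'_u$ centralizes $\bA\cap B_u$, and $\bA_u$ centralizes a finite-index subgroup of every other factor in \eqref{e:prod}. The groups $\bA_u$ commute pairwise.

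An element of $\bA_u'$ commutes with $r^N$, so it fixes or inverts both $u$ and $a$. It cannot invert them, since it would then reverse the sign of the $t$-exponent of $t^N$. So the component $g_u\in\bA_u$ of $g$ inverts $u$ and $a$.

Write $g_u=h\sigma$. As $g_u$ normalizes each $\SL_2(\Z)$ factor, $\sigma$ preserves each equivalent pair. Let $\sigma_u$ be the signed symmetry that agrees with $\sigma$ on $V_1$ and fixes the other vertices. The $\sigma_u$ commute pairwise because the $g_u$ do. Each commutes with $\SL_2(\Z)^m$, and acts on $\Z^k\times U$ as $\sigma$ does.

By Proposition~\ref{p:basis}, $H_1(\Z^k\times U;\Q)$ is the direct sum of one line for each twist and of the images of the $M_v$. Each $M_v$ embeds, except that $r_{u',a'}$ is identified with $\ell_{u',a'}$ for each exceptional pair $(u',a')$. The action of $\sigma_u$ on this space is that of $g_u$, so it is trivial on all summands other than those of $M_u$ and $M_a$. Hence $\sigma_u$ commutes with $G'$. For any other exceptional pair $(u',a')$, it fixes the classes of $t_{u'}$ and $r_{u',a'}$. It therefore fixes the letters $u'$ and $a'$, and commutes with $B_{u'}$. This proves (C6).

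Conversely, assume (C6). Lemma~\ref{l:tight} again gives \eqref{e:prod}. The groups $\<B_u,\sigma_u\>$ commute with one another and with $G'$. Conjugation by $\sigma_u$ inverts $t$ and sends $r=1_u$ to $-1_{u^{-1}}=\ell$, so it acts on $B_u$ as $j_u$ does. In the sequence
\[\ell t\sigma_u,\qquad r^2,\qquad\ell^2,\qquad r\sigma_ut,\]
consecutive terms commute. This defines a homomorphism from the RAAG on a path with four vertices to $\<B_u,\sigma_u\>=B_u\rtimes\<\sigma_u\>$. Its composition with the map onto $B_u\rtimes\<j_u\>$ sends the generators to $\ell s_u$, $r^2$, $\ell^2$, $rs_u'$. By Lemma~\ref{l:trade}, the composition is injective with image of finite index.

Take the product of these RAAGs with a finite-index RAAG in $G'$. We obtain a homomorphism from a RAAG to $\out(A_\G)$ with image of finite index. It is injective on a finite-index subgroup by \eqref{e:prod}, and hence injective, as RAAGs are torsion-free.
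\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}\label{r:C6}
The commutation required in (C6) can be read from the graph, since $\sigma\phi_x\sigma^{-1}$ is given by the function $x\circ\sigma^{-1}$ and the image under $\sigma$ of the multiplier. A signed symmetry commutes with a twist $v\mapsto vb$ exactly when it fixes both $v$ and $b$ or inverts both. It commutes with a nontrivial $M_v$ in exactly two cases. Either it fixes $v$ and every piece of $v$, or it inverts $v$ and exchanges two pieces that are the only pieces of $v$.
\end{remark}

\subsection{Automorphism groups}

\begin{proof}[Proof of Corollary~\ref{c:aut}]
Form $\G'$ from $\G$ by adding a path $c_1,d_1,d_2,c_2$ and joining $c_1$ and $c_2$ to every vertex of $\G$. A similar gadget appears in \cite{Wiedmer}. The dominated pairs of $\G'$ are those of $\G$, and the star of each new vertex has connected complement. For $v\in\G$, the components of $\G'-\st(v)$ are those of $\G-\st(v)$ together with $D=\{d_1,d_2\}$. The support graph of $v$ in $\G'$ is the cone on $\Delta_v$ with apex $D$.

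Extend automorphisms of $A_\G$ by the identity on the new vertices. Those vertices have trivial common centralizer, so $\aut(A_\G)$ embeds in $\out(A_{\G'})$. Its image contains every transvection and partial conjugation class, and so has finite index.

Clearly (1) implies (2) and (2) implies (3). Assume (3), so that $\G'$ satisfies (C1)--(C4). By (C4), no $\Delta_v$ has an edge. If $(u,a)$ is an adjacent dominated pair, then (C2) forces $\st(a)$ to contain $\G$.

Suppose that $(u,a)$ is a nonadjacent dominated pair. It is exceptional in $\G'$, so (C3) gives $\G-\st(a)=\{u\}$ and $a\not\le u$. Any $x\in\lk(a)-\lk(u)$ then forms an adjacent dominated pair $(x,a)$. This contradicts the previous paragraph, as $u\notin\st(a)$.

So every dominating vertex is adjacent to all other vertices of $\G$. If there is no dominated pair, take $\Lambda=\G$. Otherwise $\G$ is a cone on some $\Lambda$, and $\Lambda$ has no dominated pair by (C1). This gives (4).

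Conversely, if (4) holds, then $\G'$ satisfies (C1)--(C4) and has no exceptional pair. By Propositions~\ref{p:split} and~\ref{p:basis}, the subgroup of $\aut(A_\G)$ generated by transvections and partial conjugations is the product of $\SL_2(\Z)^m$ and a RAAG. This gives (1).
\end{proof}

\end{document}
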